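\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Semiclassical fast-forward driving without sidebands, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fast-forward potential carries an eigenstate of one Hamiltonian to the corresponding eigenstate of another in a prescribed time. The semiclassical construction of Patra and Jarzynski applies to excited states, but it is confined to one degree of freedom and it loses a finite probability to sidebands even as $\hbar\to0$. We remove both limitations. For WKB eigenstates of integrable systems in any dimension, and for any duration, we prove that a smooth potential, bounded with all its derivatives uniformly in $\hbar$, achieves an error smaller than every power of $\hbar$. The key step is an exact classical result: a potential can transport a Lagrangian torus, point by point, onto its adiabatic image. In one dimension we also give an explicit potential with infidelity $O(\hbar^2)$. For equidistributed eigenstates of chaotic systems, we show that the actions of periodic orbits obstruct such shortcuts.
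\end{abstract}
\maketitle

\section{Introduction}

Shortcuts to adiabaticity reproduce the outcome of a slow process in a short time, and are widely used in the control of quantum and classical systems~\cite{Review}. We consider a particle of unit mass with Hamiltonian
\be
\hat H_0(t)=-\frac{\hbar^2}{2}\nabla^2+U_0(q,t),\qquad q\in\R^d,\quad 0\le t\le\tau ,
\ee
prepared in an eigenstate $\phi_n(0)$. The fast-forward problem~\cite{Masuda} is to find a potential $U_{FF}(q,t)$ such that evolution under $\hat H_0+\hat U_{FF}$ ends in the eigenstate $\phi_n(\tau)$.

The standard solution diverges at the nodes of the wavefunction~\cite{Garaot,Flow}, except in special cases such as scale-invariant driving~\cite{Deffner}. For $d=1$, Patra and Jarzynski~\cite{PJ} avoided the divergences with a potential that maps the initial classical energy shell exactly onto the final one~\cite{JDPS}. That map distorts the distribution of points along the shell, and the distortion populates neighboring levels. They report a fidelity of $0.91$ in their example, and their analysis shows that the sidebands survive as $\hbar\to0$. They leave the case $d>1$ open, for both integrable and chaotic systems.

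A merit of their potential is that it grows neither stronger nor finer as the number of nodes increases. We keep this requirement. We call a family of potentials \emph{admissible} if its members are supported in one compact subset of $\R^d\times[0,\tau]$ and each of their derivatives, including the zeroth, is bounded independently of $\hbar$ and $n$.

Later work has extended classical shortcuts across a separatrix~\cite{Holtzman}. Control theory has established small-time approximate controllability of Schr\"odinger equations~\cite{BP}, and exact controllability on the circle~\cite{Nersesyan}, but these are statements at fixed $\hbar$. The semiclassical result of Ref.~\cite{CXZ} concerns one-dimensional states without nodes. Classically, Kazandjian, Pozzoli and Sigalotti~\cite{KPS}, building on Berger and Turaev~\cite{BT}, showed that potentials can approximate any Hamiltonian map. We use their theorem, but it does not suffice: missing the final torus by a distance $\epsilon$ produces phase errors of order $\epsilon/\hbar$.

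In Sec.~\ref{sec:main} we show that for integrable systems in any dimension, an admissible potential reaches the final eigenstate to all orders in $\hbar$. Sec.~\ref{sec:1d} gives an explicit sideband-free potential for $d=1$. Sec.~\ref{sec:chaos} treats chaotic systems, and Sec.~\ref{sec:end} discusses what remains open. The longer derivations are collected in the Appendix.

\section{Derivation of main result}
\label{sec:main}

Throughout, $U_0$ is smooth. We assume that $H_0$ plus any smooth compactly supported potential has a complete classical flow $\Phi_t$ and a unitary propagator. Two further assumptions specify the problem.

\medskip\noindent
(A) There are action-angle charts $\chi_t(\theta,I)$, depending smoothly on $t\in[0,\tau]$. That is, $\chi_t$ is a symplectic embedding of $\T^d\times\mathcal D$ in $\R^{2d}$, where $\T=\R/2\pi\mathbb Z$ and $\mathcal D\subset\R^d$ is open, and $\oint p\cdot dq=2\pi I_j$ around the $j$'th cycle of each torus.

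\medskip\noindent
If $H_0(t)$ is integrable at all times, these are its adiabatic tori. However, we do not require the intermediate tori to be invariant under $H_0(t)$.

A torus is quantized when $I=I_n\equiv\hbar(n+\mu/4)$, where $n\in\mathbb Z^d$ and $\mu$ lists the Maslov indices. Maslov's canonical operator $K_t$ then turns a smooth amplitude $a(\theta)$ into a WKB wavefunction that is valid through the caustics~\cite{Maslov}. It satisfies $\|K_ta\|^2=\langle|a|^2\rangle+O(\hbar)$, where $\langle\cdot\rangle$ is the average over $\theta$.

\medskip\noindent
(B) For $t=0$ and $t=\tau$ the normalized eigenstates have the WKB form
\be
\phi_n(t)=K_t\,b_t+O(\hbar^\infty),\qquad b_t\sim 1+\hbar\, b_{t,1}(\theta,I_n)+\hbar^2b_{t,2}(\theta,I_n)+\cdots ,
\ee
with smooth coefficients, uniformly for $I_n$ in compact subsets of $\mathcal D$.

\medskip\noindent
This is the known form of the eigenstates of a confining one-dimensional potential, at energies where the shell is a single regular curve. It is also the form of the joint eigenstates of a quantum integrable system with vanishing subprincipal symbols, where the joint level set is a single regular torus~\cite{Integrable}.

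Our main result is the following. \emph{Under (A) and (B), for any $\tau>0$ and any compact $\mathcal C\subset\mathcal D$, there is an admissible family $U_{FF}$, vanishing near $t=0$ and $t=\tau$, such that the solution with $\psi(0)=\phi_n(0)$ obeys}
\be
\label{eq:main}
1-\bigl|\langle\phi_n(\tau)|\psi(\tau)\rangle\bigr|^2\le C_N\,\hbar^N\qquad\text{for every }N ,
\ee
\emph{for all small $\hbar$ and all $n$ with $I_n\in\mathcal C$. The constants $C_N$ do not depend on $n$ or $\hbar$.}

We look for a potential of the form $U_{FF}=V+\hbar W$. Suppose that the flow of $H_0+V$ maps the initial torus onto the final one:
\be
\label{eq:map}
\Phi_\tau\bigl(\chi_0(\theta,I)\bigr)=\chi_\tau\bigl(\theta+X(\theta),I\bigr)\qquad\text{for all }\theta .
\ee
Write $(Q,P)(\theta,I,t)=\Phi_t(\chi_0(\theta,I))$ for the trajectories, and let
\be
\label{eq:phase}
\int_0^\tau W\bigl(Q(\theta,I,t),t\bigr)\,dt=g(\theta).
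\ee
The propagation theorem of time-dependent WKB theory~\cite{Maslov} states that, for $I=I_n$ and apart from a constant phase,
\be
\label{eq:wkb}
\psi(\tau)=K_\tau a+O(\hbar^\infty),\qquad a\sim\sum_{j\ge0}\hbar^ja_j,\qquad
a_0\bigl(\theta+X(\theta)\bigr)=\frac{e^{-ig(\theta)}}{\sqrt{\det(1+\partial_\theta X)}} .
\ee
The $a_j$ are obtained from transport equations along the trajectories. They depend smoothly on $I$ and on any finite set of parameters entering smoothly in $V$ and $W$, and the remainders are locally uniform in these parameters. The growth of $U_0$ at infinity plays no role, because the approximate solution can be cut off to a compact set.

In Ref.~\cite{PJ}, $g=0$ and $X$ is generally not constant, and the sidebands are the Fourier components of $a_0$. To remove them we must control $X$. The following classical statement, proved in the Appendix, provides that control.

\emph{Assume (A) and fix $I_*\in\mathcal D$. For all $I$ near $I_*$, all $X$ near $0$ in $C^\infty(\T^d,\R^d)$, and all smooth real $g$, there are smooth real potentials $V[I,X]$ and $W[I,X,g]$ that satisfy Eqs.~\ref{eq:map} and \ref{eq:phase} exactly. They are supported in one compact subset of $\R^d\times(0,\tau)$, they depend smoothly on $(I,X,g)$, and $W$ is linear in $g$.}

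The difficulty is that several sheets of the torus lie over the same point $q$, and a potential acts on all of them. We overcome it by letting a short-wavelength ripple in the potential travel with one sheet. The other sheets move across the ripple, so its effect on them averages out.

Taking $X=g=0$ in Eq.~\ref{eq:wkb} gives $a=1+O(\hbar)$. Thus the purely classical potential $V[I_n,0]$ already has an error $O(\hbar)$ in norm, and an infidelity $O(\hbar^2)$. For the higher orders we set
\be
X^{(N)}=\sum_{j=1}^N\hbar^jX_j,\qquad g^{(N)}=\sum_{j=1}^N\hbar^jg_j,\qquad
U^{(N)}=V[I,X^{(N)}]+\hbar\, W[I,X^{(N)},g^{(N)}] .
\ee
We claim that $X_j$ and $g_j$, smooth in $(\theta,I)$, can be chosen so that $U^{(N)}$ produces the amplitude
\be
\label{eq:induction}
a=\lambda^{(N)}b_\tau+O(\hbar^{N+1}),\qquad \lambda^{(N)}=1+\sum_{j=1}^N\hbar^j\lambda_j(I),
\ee
with real $\lambda_j$ independent of $\theta$.

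We have just established the case $N=0$. Suppose the claim holds for $N-1$. Treat the $\hbar$ inside $X^{(N-1)}$ and $g^{(N-1)}$ as a parameter, and Taylor expand the $a_j$ in it. The amplitude becomes $\lambda^{(N-1)}b_\tau+\hbar^Nr(\theta,I)+O(\hbar^{N+1})$, with $r$ smooth. Now add $\hbar^NX_N$ and $\hbar^Ng_N$. The terms $\hbar^ja_j$ with $j\ge1$ change by $O(\hbar^{N+1})$, while by Eq.~\ref{eq:wkb} the leading term changes by
\be
-\hbar^N\Bigl(\tfrac12\nabla_\theta\cdot X_N+ig_N\Bigr)+O(\hbar^{N+1}).
\ee
Hence Eq.~\ref{eq:induction} holds if we choose
\be
g_N=\operatorname{Im}r,\qquad \lambda_N=\langle\operatorname{Re}r\rangle,\qquad
X_N=2\nabla_\theta\Delta_\theta^{-1}\bigl(\operatorname{Re}r-\lambda_N\bigr).
\ee
Since $\psi(\tau)$ and $\phi_n(\tau)$ are both normalized, $\lambda^{(N)}=1+O(\hbar^{N+1})$ at $I=I_n$. So $U^{(N)}$ reaches $\phi_n(\tau)$, up to a phase, with error $O(\hbar^{N+1})$.

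By Borel's lemma there are smooth functions $X$ and $g$ of $(\theta,I,\hbar)$ with the Taylor coefficients $X_j$ and $g_j$ at $\hbar=0$. For small $\hbar$ the potential
\be
U_{FF}=V[I_n,X]+\hbar\,W[I_n,X,g]
\ee
is admissible, and it differs from $U^{(N)}$ by $O(\hbar^{N+1})$ in the supremum norm. By Duhamel's formula the two final states differ by $O(\hbar^N)$. This proves Eq.~\ref{eq:main} for $I_n$ near $I_*$. Finitely many such neighborhoods cover $\mathcal C$, which completes the derivation.

\section{Explicit results in one dimension}
\label{sec:1d}

For $d=1$ a sideband-free potential can be written down directly. As in Ref.~\cite{PJ}, suppose that the shell of action $I$ is at all times a smoothly varying regular closed curve, with energy $E(t)$ and frequency $\omega(t)$. We may suppose that $U_0$ varies only during an interval $[\delta,\tau-\delta]$. Otherwise we reparametrize time and include the difference of potentials, cut off outside the region visited, in $U_{FF}$. In this section the subscripts $x$ and $t$ denote derivatives.

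Measure $\theta$ from the left turning point, and let $\Sigma=\int p\,dq$ be the action accumulated from there along the shell. We label points of the shell by the angle $x$ defined by
\be
\Sigma=I(x-\sin x\cos x),\qquad \theta=A(x,t).
\ee
As a function of either $\theta$ or $x$, $\Sigma$ has a positive derivative except at multiples of $\pi$, where its increment is exactly of cubic order. Taking cube roots there shows that $A$ is smooth, with $A_x>0$. The functions $A-x$ and $p(x,t)$ are odd and $2\pi$-periodic in $x$, and $q(x,t)$ is even. Moreover
\be
\label{eq:shell}
p=\omega\, q_x/A_x,\qquad p\,q_x=2I\sin^2x .
\ee

Choose a smooth $\Omega(t)>0$ that equals $\omega(t)$ near $t=0$ and $t=\tau$, and equals a constant $\Omega_0$ on $[\delta,\tau-\delta]$. Let $Z(x,t)$ solve the Hamilton-Jacobi equation
\be
\label{eq:HJ}
Z_xZ_t=A_xA_t,\qquad Z(0,t)=\int_0^t\Omega\,dt' ,
\ee
in which $x$ is the evolution variable. For large enough $\Omega_0$, the method of characteristics gives a smooth solution with $Z_t>0$. It is even and $2\pi$-periodic in $x$, and it is independent of $x$ when $t\notin(\delta,\tau-\delta)$ (see Appendix).

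We now stretch the shell locally by the factor $\gamma=\sqrt{\omega/Z_t}$, defining
\be
\tilde q(x,t)=q(0,t)+\int_0^x\gamma\,q_x\,dx',\qquad u(x,t)=p/\gamma ,
\ee
and we prescribe the total potential $U=U_0+U_{FF}$ by
\be
\label{eq:explicit}
U\bigl(\tilde q(x,t),t\bigr)=E(t)-\frac{u^2}{2}-\int_0^x\tilde q_{tt}\,\tilde q_x\,dx' .
\ee
Both $\tilde q$ and the right side are even about $x=0$ and $x=\pi$. The only critical points of $\tilde q$ are nondegenerate extrema at these two points. By Whitney's theorem on even functions~\cite{Whitney}, $U$ is therefore a smooth function of position and time up to the turning points. Near $t=0$ and $t=\tau$ we have $\gamma=1$ and $\tilde q_{tt}=0$, so $U=U_0$. Hence $U_{FF}$ extends to a smooth function with compact support.

To verify the construction, let $x(t)$ solve $\dot x=c\equiv Z_t/A_x$. By Eq.~\ref{eq:shell}, $c\,\tilde q_x=u$, so the path $\tilde q(x(t),t)$ has velocity $\tilde q_t+u$. The product $u\tilde q_x=2I\sin^2x$ does not depend on $t$, which gives $u_t+c\,\tilde q_{xt}=0$. The acceleration is therefore
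\be
(\partial_t+c\,\partial_x)(\tilde q_t+u)=\tilde q_{tt}+c\,u_x=-\partial_qU ,
\ee
where the last equality follows by differentiating Eq.~\ref{eq:explicit} in $x$. These paths are thus Newtonian trajectories, and they begin on the initial shell and end on the final one. Along them, by Eq.~\ref{eq:HJ},
\be
\frac{d}{dt}(A-Z)=A_t-Z_t+\frac{Z_t}{A_x}(A_x-Z_x)=0 .
\ee
Since $Z$ is independent of $x$ at both ends of the protocol,
\be
\theta(\tau)=\theta(0)+\int_0^\tau\Omega\,dt .
\ee
Every trajectory advances by the same angle. This is Eq.~\ref{eq:map} with constant $X$, so Eq.~\ref{eq:wkb} gives $a_0=1$ and
\be
1-\bigl|\langle\phi_n(\tau)|\psi(\tau)\rangle\bigr|^2=O(\hbar^2).
\ee

If we ignore Eq.~\ref{eq:HJ} and set $\gamma=1$, Eq.~\ref{eq:explicit} reduces to the potential of Refs.~\cite{PJ,JDPS}, since $q_{tt}$ at fixed $\Sigma$ is their acceleration field. Patra and Jarzynski found that one velocity field cannot in general transport both the phase and the density of the adiabatic eigenstate. The stretch $\gamma$ supplies the second function needed to match both at $t=\tau$.

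\section{Chaotic systems}
\label{sec:chaos}

An admissible shortcut always has a classical counterpart. Drop (A) and (B), and suppose that along a sequence $\hbar\to0$ the Wigner functions of the initial and target states converge weakly to probability measures $\nu_0$ and $\nu_\tau$. If an admissible family achieves a fidelity tending to one, then the flow of $H_0+V$, for some smooth compactly supported $V$, satisfies (see Appendix)
\be
\label{eq:transport}
(\Phi_\tau)_*\nu_0=\nu_\tau .
\ee
For states carried by Lagrangian tori, this flow provides a path of Lagrangian tori with constant actions. The existence of such a path, which we assumed in (A), is therefore necessary.

Now let $d\ge2$, and let $\nu_0$ and $\nu_\tau$ be microcanonical measures on compact, connected, regular energy shells of confining potentials. This is the behavior of almost all eigenstates when the motion on the shell is ergodic~\cite{HMR}. By Eq.~\ref{eq:transport}, $\Phi_\tau$ maps one shell onto the other. The orbits on a shell are the null lines of the restricted symplectic form, so orbits are mapped to orbits. The map also preserves volume and $\oint p\cdot dq$. Consequently \emph{an admissible shortcut with fidelity tending to one can exist only if the two shells enclose the same volume and have the same set of periodic-orbit actions.} This is a finite-time relative of the known obstruction to a classical generator of adiabatic transport in chaotic systems~\cite{J95}.

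The condition is destroyed by arbitrarily small perturbations. Suppose that the initial shell has countably many periodic orbits, and that the final shell, of equal volume, has a nondegenerate periodic orbit of period $T$. Add $\epsilon U_1(q)$ to the final potential, where $U_1\ge0$ is a nonzero smooth bump in the allowed region that avoids this orbit. Such a bump exists because $d\ge2$.

Equality of volumes fixes the final energy $E(\epsilon)$, and $E'(0)$ is the microcanonical average of $U_1$, which is positive. The orbit persists at nearby energies and does not feel the bump, so its action changes at the rate $TE'(0)>0$. It can therefore match an action of the initial shell for only countably many small $\epsilon$. For every other small $\epsilon$, no admissible family connects equidistributed states with fidelity tending to one.

\section{Conclusions}
\label{sec:end}

The sidebands of semiclassical fast-forward driving can be eliminated without introducing structure on the scale of the de Broglie wavelength. For regular tori in any dimension the infidelity can be made smaller than every power of $\hbar$, in any prescribed time. In one dimension a single first-order equation yields a potential with infidelity $O(\hbar^2)$. For equidistributed chaotic states, periodic orbits obstruct admissible shortcuts.

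These results are asymptotic in $\hbar$, and they do not cover states at an equilibrium or on a separatrix. The potentials are bounded uniformly in $\hbar$ but need not be small, and we have not estimated how they grow as $\tau\to0$. The construction behind Eq.~\ref{eq:main} is an existence proof, and a formula as simple as Eq.~\ref{eq:explicit} for nonseparable systems would be useful. A numerical study of Eq.~\ref{eq:explicit} at moderate $n$ also remains to be done.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\bigskip
\centerline{\bf Appendix}
\medskip

We derive Eqs.~\ref{eq:map} and \ref{eq:phase}, solve Eq.~\ref{eq:HJ}, and derive Eq.~\ref{eq:transport}.

\bigskip
\noindent\underline{\it Derivation of Eqs.~\ref{eq:map} and \ref{eq:phase}}
\medskip

We build a reference potential $V_*$ about which the linearized problem is solvable, in the spirit of Coron's return method~\cite{Coron}. We then combine approximate control with the Nash-Moser theorem, as Agrachev and Caponigro did for diffeomorphism groups~\cite{AC}.

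A map between spaces of smooth functions is \emph{tame} if locally $\|\mathcal P(V)\|_{C^s}\le C_s(1+\|V\|_{C^{s+s_0}})$ for all $s$, with $s_0$ fixed. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. Differentiation, products, composition, inversion of diffeomorphisms and the solution of ordinary differential equations are smooth tame operations. We use two theorems from Ref.~\cite{Hamilton}.
\begin{itemize}
\item If a smooth tame family of linear maps has a continuous tame family of inverses, the inverses are smooth tame (Theorem II.3.1.1).
\item If the derivative of a smooth tame map between tame spaces has a smooth tame family of right inverses, the map is locally surjective and has a smooth local right inverse (Theorem III.1.1.3).
\end{itemize}

\medskip\noindent
{\it 1. Approximate steering.}
Ref.~\cite{KPS} proves the following. Given a Hamiltonian diffeomorphism $\Psi$ of $\R^{2d}$, a compact set, an integer $s$ and $\epsilon>0$, there are piecewise constant coefficients $u_j(t)$ such that the flow of $p^2/2+\sum_{j\le d}u_jq_j+u_{d+1}e^{-|q|^2/2}$, after a time at most $\epsilon$, is within $\epsilon$ of $\Psi$ in $C^s$ on that set.

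To fit such a protocol to a given interval $[t_1,t_2]$, fill the remaining time with one full period of an isotropic harmonic oscillator, which acts as the identity. Then subtract $U_0$, smooth the result in time, switch it off near $t_1$ and $t_2$, and cut it off outside the region visited. The smoothing and switching are bounded changes on arbitrarily short time intervals, so by Gronwall's inequality they change the flow arbitrarily little.

Thus a potential compactly supported in $\R^d\times(0,t_1)$ can be continued smoothly so that $\Phi_{t_2}$ is as close as we wish to any given Hamiltonian diffeomorphism, in any $C^s$ norm near the initial torus. We call this \emph{steering} to that map. Linear symplectic maps are allowed targets.

\medskip\noindent
{\it 2. Linearization.}
Changing $V$ to $V+\epsilon W$ has the same effect at first order as displacing the initial point by
\be
\label{eq:response}
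(\delta\theta,\delta I)=\epsilon\,(\partial_IF,-\partial_\theta F),\qquad
F(\theta,I)=\int W\bigl(Q(\theta,I,t),t\bigr)\,dt .
\ee
For given $(V,I)$ define $\mathcal LW=(F,\partial_IF)$, a function of $\theta$ with $d+1$ components. In steps 3--6 we construct a smooth tame right inverse of $\mathcal L$.

\medskip\noindent
{\it 3. Configurations that separate the sheets.}
For a symplectic map $\Phi$ write $\Phi\circ\chi_0=(Q,P)$ and $J=\partial_\theta Q$. Where $J$ is invertible, $B=J^{-1}\partial_IQ$ is a symmetric matrix. Set $I=I_*$, and fix a point $\theta_0$ and a unit vector $\xi$. Call $\Phi$ \emph{good} if $J(\theta_0)$ is invertible and
\be
\label{eq:good}
\xi\cdot J(\theta_0)^{-1}\bigl[P(\theta)-P(\theta_0)\bigr]\ne0
\quad\text{whenever }\theta\ne\theta_0\text{ and }Q(\theta)=Q(\theta_0).
\ee
We claim that there are good linear symplectic maps $S_0,\dots,S_d$ for which the vectors $(1,B_a(\theta_0)\xi)$, $a=0,\dots,d$, form a basis of $\R^{d+1}$.

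As $S$ ranges over the symplectic group, so does $S\,D\chi_0(\theta_0,I_*)$. We can therefore obtain $J(\theta_0)=1$ together with any symmetric $B(\theta_0)$, and hence any vector $B(\theta_0)\xi$. This gives the basis property, which is an open condition.

Next, the symplectic group acts transitively on nonzero vectors and $\chi_0$ is injective. So $(S,\theta)\mapsto Q(\theta)-Q(\theta_0)$ is a submersion for $\theta\ne\theta_0$. By parametric transversality, after a small change of each $S_a$ its zeros $\theta\ne\theta_0$ are isolated, and hence countable. At each zero $\Delta P=P(\theta)-P(\theta_0)\ne0$, again by injectivity.

Finally compose with $(q,p)\mapsto(Mq,M^{-T}p)$, where $M$ is invertible. This changes neither $B$ nor the zeros, and it turns the left side of Eq.~\ref{eq:good} into $(J^{-T}\xi)\cdot(M^TM)^{-1}\Delta P$. This is a nonzero linear function of the positive definite matrix $(M^TM)^{-1}$. Choosing that matrix outside countably many hyperplanes proves the claim.

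It follows that there are balls $O'\Subset O$ around $\theta_0$, a neighborhood $\Gamma$ of $\xi$ in the unit sphere, and $c_0>0$, such that for all maps $C^1$-close to the $S_a$ and all $I$ near $I_*$:
\begin{enumerate}
\item[(i)] $Q$ is an embedding of $\overline O$;
\item[(ii)] $|\xi'\cdot J(\theta')^{-1}[P(\theta)-P(\theta')]|\ge c_0$ whenever $\theta'\in O'$, $\xi'\in\Gamma$, $\theta\notin O$ and $Q(\theta)=Q(\theta')$;
\item[(iii)] for $\theta'\in O'$ and $\xi'\in\Gamma$, the vectors $(1,B_a(\theta')\xi')$ lie in fixed closed balls, so small that any choice of one vector from each is a basis.
\end{enumerate}
Properties (i) and (iii) follow from the inverse function theorem and continuity. If (ii) failed, with $O$ fixed, however small we took $c_0$ and the other neighborhoods, then a limit point $\theta\notin O$ would violate Eq.~\ref{eq:good}.

Cover the compact set of pairs $(\theta,\xi)$ by finitely many sets $O'_j\times\Gamma_j$, and take a subordinate smooth partition of unity $\zeta_j(\theta,\xi)$. Define $V_*$ on $[0,\tau/3]$ by steering to the corresponding maps $S_{ja}$ at distinct times in $(0,\tau/3)$. Around these times choose smooth bumps $\beta_{ja}(t)\ge0$ of unit integral, so narrow that (i)--(iii) hold throughout their supports. The same is then true for all $(V,I)$ near $(V_*,I_*)$.

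\medskip\noindent
{\it 4. Short wavelengths.}
For $k\in\mathbb Z^d$ let $D_k=\operatorname{diag}(1,i|k|,\dots,i|k|)$, with $D_0=1$. We seek complex potentials $W_kv$, linear in $v\in\mathbb C^{d+1}$, such that
\be
\label{eq:modes}
\mathcal L\,W_kv=e^{ik\cdot\theta}D_k\bigl[v+r_k(\theta)v\bigr]
\ee
with a small matrix $r_k$.

Let $k\ne0$, $\xi=k/|k|$ and $\bar B_{ja}=\int\beta_{ja}B\,dt$. By (iii) there are unique smooth functions $m_{ja}$, supported in $\operatorname{supp}\zeta_j$, with
\be
\sum_a m_{ja}(\theta,\xi)\,\bigl(1,\bar B_{ja}(\theta)\xi\bigr)=\zeta_j(\theta,\xi)\,v .
\ee
Let $\Theta_j(q,t)$ be the inverse of $\theta\mapsto Q(\theta,I,t)$ on $O_j$, and set
\be
W_kv=\sum_{j,a}\beta_{ja}(t)\,m_{ja}(\Theta_j,\xi)\,e^{ik\cdot\Theta_j},
\ee
where each term is extended by zero.

For $\theta\in O_j$ we have $\Theta_j(Q(\theta,I,t),t)=\theta$, and the term $(j,a)$ contributes
\be
e^{ik\cdot\theta}\bigl(m_{ja},\ \bar B_{ja}(ik\,m_{ja}+\nabla_\theta m_{ja})\bigr)
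\ee
to $\mathcal LW_kv$. These contributions sum to the leading term of Eq.~\ref{eq:modes}, and they add $(0,\sum\bar B_{ja}\nabla_\theta m_{ja})/i|k|$ to $r_kv$.

For $\theta\notin O_j$, the term $(j,a)$ adds to $r_kv$ an integral
\be
\mathcal J[h]=\int h\,e^{i|k|\sigma}dt,\qquad
\sigma=\xi\cdot\bigl[\Theta_j(Q(\theta,I,t),t)-\theta\bigr].
\ee
Here $h=h_0+h_1/|k|$, and $h_0,h_1$ are smooth in $(\theta,t,\xi)$ and compactly supported in $t$. By (i) they remain smooth when extended by zero to $\theta\in O_j$. The exponential and the derivatives of $\sigma$ are single valued. Differentiating $Q(\Theta_j,I,t)=Q(\theta,I,t)$ in time gives
\be
\partial_t\sigma=\xi\cdot J(\Theta_j)^{-1}\bigl[P(\theta)-P(\Theta_j)\bigr],
\ee
so $|\partial_t\sigma|\ge c_0$ on the support of $h$, by (ii). Integration by parts in $t$ now yields
\be
\label{eq:parts}
|k|\,\mathcal J[h]=\mathcal J\Bigl[i\,\partial_t\frac{h}{\partial_t\sigma}\Bigr],\qquad
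\partial\mathcal J[h]=\mathcal J\Bigl[\partial h-\partial_t\frac{h\,\partial\sigma}{\partial_t\sigma}\Bigr],
\ee
where $\partial$ is a derivative in $\theta$ or $I$, or a variation of $V$.

The first identity gains a factor $1/|k|$. The second shows that each derivative costs one first-order differential operation on $h$, and no power of $|k|$. The coefficients of these operations, and $h_0,h_1$, are built from the flow by smooth tame operations. Applying the first identity once and the second $s$ times, and using the interpolation inequality for products, we obtain
\be
\label{eq:high}
\|r_k\|_{C^s}\le C_s|k|^{-1}\bigl(1+\|V\|_{C^{s+s_0}}\bigr)
\ee
near $(V_*,I_*)$, with $s_0$ independent of $s$ and $k$. The second identity gives tame bounds, uniform in $k$, for all derivatives of $r_k$ in $(V,I)$ as well.

Let $\hat r_k(l)$ be the Fourier coefficients of $r_k$, and define
\be
\rho_s(k)=\sum_l(1+|l|)^{s+1}\|\hat r_k(l)\|\le C_s\|r_k\|_{C^{s+d+2}} .
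\ee
By Eq.~\ref{eq:high} there is a $k_0$ such that $\rho_0(k)\le1/2$ for all $|k|>k_0$, near $(V_*,I_*)$. Only times $t\le\tau/3$ have entered, so $k_0$ does not depend on how $V_*$ is continued.

\medskip\noindent
{\it 5. Long wavelengths.}
For the finitely many $|k|\le k_0$ we define $W_k$ differently. For each basis vector $v$, choose a smooth function on phase space whose value and $I$-derivative on the initial torus are $e^{ik\cdot\theta}D_kv$. Approximate it in $C^{d+3}$ near the torus by a polynomial.

Every polynomial is a finite sum $\sum_j c_j\Lambda_j^{N_j}$ of powers of nonzero real linear forms $\Lambda_j(q,p)$. Each such form equals $q_1\circ S'_j$ for some linear symplectic map $S'_j$. Continue $V_*$ by steering to all these maps at distinct times in $(\tau/3,2\tau/3)$. With narrow unit bumps $\beta_j$ at those times, put
\be
W_kv=\sum_jc_j\,\beta_j(t)\,q_1^{N_j},
\ee
cut off outside the region visited. By Eq.~\ref{eq:response}, $F$ approximates the chosen function in $C^{d+3}$ as accurately as we wish. So Eq.~\ref{eq:modes} holds with $\rho_0(k)<1/2$ at $(V_*,I_*)$, and by continuity nearby.

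\medskip\noindent
{\it 6. The right inverse.}
Expand a smooth $\mathbb C^{d+1}$-valued function as $y=\sum_ke^{ik\cdot\theta}D_kv_k$. The norms $\|y\|_s=\sum_k(1+|k|)^s|v_k|$ are equivalent to the $C^s$ norms up to a fixed loss of derivatives. Put $\mathcal Wy=\sum_kW_kv_k$. The chain rule gives
\be
\|W_kv\|_{C^s}\le C_s\bigl[(1+|k|)^s+(1+|k|)\|V\|_{C^{s+s_0}}\bigr]|v| ,
\ee
and each derivative in $(V,I)$ costs one more power of $|k|$. Thus $\mathcal W$ is smooth tame.

By Eq.~\ref{eq:modes}, $\mathcal L\mathcal W=1+R$, where $Ry=\sum_ke^{ik\cdot\theta}D_kr_kv_k$. We have $\|D_{k+l}^{-1}D_k\|\le1+|l|$ and $(1+|k+l|)^s\le\frac32(1+|k|)^s+C_s(1+|l|)^s$. With $\rho_s=\sup_k\rho_s(k)$ and $\rho_0\le1/2$, these give
\be
\|Ry\|_0\le\tfrac12\|y\|_0,\qquad \|Ry\|_s\le\tfrac34\|y\|_s+C_s\rho_s\|y\|_0 .
\ee
The Neumann series therefore converges in every norm, and
\be
\|(1+R)^{-1}y\|_s\le4\|y\|_s+8C_s\rho_s\|y\|_0 .
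\ee
This is a tame estimate, since $\rho_s$ is tame in $V$. The inverse is continuous in $(V,I)$ by the resolvent identity, and so it is smooth tame. Because $\mathcal L$ is real, $\mathcal Ry=\operatorname{Re}\,\mathcal W(1+R)^{-1}y$ is a smooth tame right inverse of $\mathcal L$ on real functions.

\medskip\noindent
{\it 7. Exact local control.}
Let $t_*=2\tau/3$, and let $\Phi_*$ be the reference flow at that time. We take $V=V_*+\kappa\tilde V$. Here $\kappa$ is a fixed cutoff, compactly supported in $\R^d\times(0,t_*)$ and equal to one on the supports of all the $W_kv$. The function $\tilde V$ ranges over the tame space of smooth periodic functions on a box containing $\operatorname{supp}\kappa$.

The symplectic map $\Xi=\chi_0^{-1}\Phi_*^{-1}\Phi_{t_*}\chi_0$ is near the identity. The embedding $\Xi(\cdot,I)$ is Lagrangian and has actions $I$, because Hamiltonian flows preserve $\oint p\cdot dq$. Its image is thus the graph of a closed one-form with periods $2\pi I$, and it has the unique form
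\be
\label{eq:chart}
\theta\mapsto\bigl(\theta+Y(\theta),\ I+\nabla f(\theta+Y(\theta))\bigr),\qquad\langle f\rangle=0,
\ee
with $Y$ small. The map $\mathcal P(\tilde V,I)=(f,Y,I)$ is smooth tame.

To invert its derivative, first hold $I$ fixed. A variation $(\delta f,\delta Y)$ defines a vector field along the embedding. Pull it back by $D\Xi$ to obtain a displacement $(\delta\theta,\delta I)$ of the initial torus. The variation is through Lagrangian tori with fixed actions, so $\delta I=-\nabla F$ for a unique $F$ of zero mean. By Eq.~\ref{eq:response}, the potential $\mathcal R(F,\delta\theta)$ produces exactly this variation. A variation of the parameter $I$ is handled by first subtracting its effect on $(f,Y)$.

All these operations are smooth tame. Hence $\mathcal P$ has a smooth right inverse on a neighborhood $\mathcal N$ of $(0,0,I_*)$. This neighborhood is fixed before the last third of the protocol is chosen.

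\medskip\noindent
{\it 8. Reaching the final torus.}
Near the torus $I=I_*$, the vector field $(\partial_t\chi_t)\circ\chi_t^{-1}$ is symplectic. The periods of the associated closed one-form are proportional to the time derivatives of the actions, which vanish. The field therefore has a single-valued Hamiltonian. Cutting this off, we obtain a Hamiltonian diffeomorphism $\Psi$ with $\Psi\chi_0=\chi_\tau$ near $I=I_*$.

During $[t_*,\tau]$ steer to $\Psi$, so that the flow $\Phi'$ over this interval makes $\Phi'\Phi_*$ close to $\Psi$. The embedding
\be
\theta\mapsto\chi_0^{-1}(\Phi'\Phi_*)^{-1}\chi_\tau\bigl(\theta+X(\theta),I\bigr)
\ee
is Lagrangian with actions $I$, so it has the form of Eq.~\ref{eq:chart}. Its data $(f,Y,I)$ depend smoothly on $(I,X)$. They lie in $\mathcal N$ if the steering is accurate enough, in a high enough $C^s$ norm, and $(I,X)$ is near $(I_*,0)$.

The right inverse of $\mathcal P$ now supplies a potential on $[0,t_*]$ for which $\Phi'\Phi_{t_*}\chi_0(\theta,I)=\chi_\tau(\theta+X(\theta),I)$. Joined to the last stage, this is the potential $V[I,X]$ of Eq.~\ref{eq:map}. Eq.~\ref{eq:phase} is solved by $W[I,X,g]=\mathcal R(g,0)$, with $\mathcal R$ evaluated at $(V[I,X],I)$.

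\bigskip
\noindent\underline{\it Solution of Eq.~\ref{eq:HJ}}
\medskip

Let $G=A_xA_t$. This function is odd about $x=0$ and about $x=\pi$, and it vanishes for $t\notin(\delta,\tau-\delta)$. With $w=Z_t^2$, the characteristics of $Z_x=G/Z_t$ obey
\be
\frac{dt}{dx}=\frac Gw,\qquad\frac{dw}{dx}=2G_t,\qquad\frac{dZ}{dx}=\frac{2G}{\sqrt w},
\ee
starting at $x=0$ from $t=t_0$, $w=\Omega(t_0)^2$ and $Z=Z(0,t_0)$.

Characteristics with $t_0\notin(\delta,\tau-\delta)$ are constant. The others cannot cross the lines $t=\delta$ and $t=\tau-\delta$, which consist of equilibria. In the variables $(t,w/\Omega_0^2)$, the first two equations have right sides that are $O(\Omega_0^{-2})$ together with their first derivatives. For large $\Omega_0$, therefore, $w$ stays positive and $t_0\mapsto t$ is a diffeomorphism of $[0,\tau]$ for all $|x|\le2\pi$. The characteristics then define a smooth solution with $Z_t=\sqrt w>0$.

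The right sides are odd about $x=0$ and $x=\pi$. By uniqueness, every characteristic is even about both points. Hence $Z$ is even and extends $2\pi$-periodically.

\bigskip
\noindent\underline{\it Derivation of Eq.~\ref{eq:transport}}
\medskip

By the Arzel\`a-Ascoli theorem, a subsequence of the admissible potentials converges with all derivatives to some $V$. Let $\Phi_t$ be the flow of $H_0+V$. For $f\in C_c^\infty(\R^{2d})$ put $f_t=f\circ\Phi_t^{-1}$. Let $\hat f_t$ be its Weyl quantization, multiplied on both sides by a fixed cutoff in $q$ that equals one near the projections of the supports of all the $f_t$.

The function $f_t$ solves Liouville's equation. The semiclassical commutator expansion~\cite{Zworski} therefore gives, for some fixed $s$,
\be
\Bigl\|\partial_t\hat f_t+\frac i\hbar[\hat H_0+\hat U_{FF},\hat f_t]\Bigr\|
\le C\bigl(\hbar+\|U_{FF}-V\|_{C^s}\bigr)\to0 .
\ee
So the change of $\langle\psi(t)|\hat f_t|\psi(t)\rangle$ over $[0,\tau]$ tends to zero. Since the fidelity tends to one, $\psi(\tau)$ has the limiting measure $\nu_\tau$. Thus $\int f\circ\Phi_\tau^{-1}\,d\nu_\tau=\int f\,d\nu_0$ for every $f$, which is Eq.~\ref{eq:transport}.

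\end{document}
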